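\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nod}{\Delta^{\mathrm{nod}}}
\newcommand{\surf}{\Delta^{\mathrm{surf}}}
\newcommand{\Gt}{G_{\mathrm{tr}}}
\newcommand{\bc}{\bar{\chi}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pain}[1]{\textup{P}_{\mathrm{#1}}}

\begin{document}

{\noindent\Large\bf When is the symmetry group of a discrete Painlev\'e equation an extended affine Weyl group?}
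\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dzhamay, Shi, Stokes and Willox computed the symmetry group of the sub-family of Sakai surfaces that carries the d-$\Pain{II}$ equation, and found an extended affine Weyl group. We solve the same problem for every surface type, every dynamics of infinite order, every component of its projective reduction and every compatible configuration of nodal curves. Modulo a finite normal subgroup, the symmetry group is always a split crystallographic group in which the dynamics is a translation, and we describe it in terms of a parabolic subsystem of $E_8$. It is an extended affine Weyl group except in exactly eight cases. No exception occurs on the surfaces of the differential Painlev\'e equations, but a well-known $q$-$\Pain{IV}$ equation is one. We also determine the equations, all of them elliptic, for which no symmetry acts as $-1$ on the translations.
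\end{abstract}

\section{Introduction}

Sakai's theory \cite{Sak} attaches a family of rational surfaces to a discrete Painlev\'e equation, and an extended affine Weyl group to each generic family. Many equations live on a proper sub-family. This happens when the surfaces contain nodal curves, and also when the parameters have to be specialized before they evolve by a translation. Our aim is to find the symmetry groups of all these sub-families. We first say precisely which ones are meant, in terms that are recalled in Section~\ref{sec:data}.

\begin{definition}\label{def:eq}
Fix a surface type, with generic symmetry group $\widehat W$ and space of root variables $\mathcal A$. A \emph{constrained discrete Painlev\'e equation} consists of an element $w\in\widehat W$ of infinite order, a $w$-stable set $\nod$ of symmetry roots, possibly empty, and a subvariety $\cB\subset\mathcal A$, such that
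\begin{itemize}
\item[(i)] $\cB$ is maximal among the irreducible $w$-stable subvarieties on which the periods of $\nod$ vanish and $w$ acts by a translation;
\item[(ii)] $\nod$ is a simple system for the symmetry roots whose periods vanish identically on $\cB$.
\end{itemize}
Its \emph{symmetry group} is $G=\{g\in\widehat W\mid g\cB=\cB,\ g\nod=\nod\}$.
\end{definition}

Condition (i) is the projective reduction of Kajiwara, Nakazono and Tsuda \cite{KNT}. Condition (ii) says that $\nod$ is the set of nodal classes of a very general member of the sub-family. When $w$ is a translation and $\nod=\emptyset$, we get $\cB=\mathcal A$ and $G=\widehat W$.

Symmetry groups outside Sakai's list were found in examples by Takenawa \cite{Tak}, by Atkinson, Howes, Joshi and Nakazono \cite{AHJN}, and by Carstea, Dzhamay and Takenawa \cite{CDT}, see also \cite{GS}. Shi \cite{Shi1,Shi2} explained such examples by the normalizer theory of Howlett and Brink \cite{How,BH}. The closest earlier work is that of Dzhamay, Shi, Stokes and Willox \cite{DSSW}, from which we take the definition of $G$. Their main theorem is that
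\[
G\cong\widetilde W\big(A_1^{(1)}\big)\times\widetilde W\big(A_1^{(1)}\big)
\]
for the d-$\Pain{II}$ equation, and they show that one factor survives when a certain nodal curve appears. More recently, Dzhamay, Filipuk and Stokes \cite{DFS} computed $G$ for the $D_5^{(1)}$ surfaces with one nodal curve. These results concern individual equations. On the strength of them, the symmetry group is described in \cite{DSSW} as an extended affine Weyl group whose translations generate the dynamics.

We determine how far this description holds in general. Theorem~\ref{th:structure} computes $G$ for every equation in Definition~\ref{def:eq}, whether additive, multiplicative or elliptic. In particular, the dynamics is always a translation. Theorem~\ref{th:eight} shows that $G$, taken modulo its largest finite normal subgroup, is an extended affine Weyl group except in eight cases. In those cases $G$ does not even contain an affine Weyl group of finite index. One of them is the $q$-$\Pain{IV}$ equation
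\begin{equation}\label{eq:qP4}
(x_{n+1}x_n-1)(x_nx_{n-1}-1)=\frac{c\,t_n^2\,(x_n+a)(x_n+a^{-1})}{x_n+t_n},\qquad t_n=t_0p^n,
\end{equation}
see \cite{Nak}. Its symmetry group turns out to be $\Z^3\rtimes(S_3\times\{\pm1\})$.

In Section~\ref{sec:data} we encode the surface type, the nodal curves and the reduction in a single parabolic subsystem of $E_8$. Section~\ref{sec:qP4} works out this data for \eqref{eq:qP4}. Section~\ref{sec:main} contains the two theorems and their proofs, and the last section discusses their scope.

\section{The Algebro-Geometric Data of a Constrained Family}\label{sec:data}

\subsection{Lattices and Periods}

We refer to \cite{Sak,KNY} for the geometry. Let $\delta$ be the anti-canonical class of a Sakai surface, and put $(x,y)=-x\bullet y$ on the Picard lattice. Choose a splitting $\delta^\perp=\E\oplus\Z\delta$, where $\E$ is the $E_8$ lattice. Let $\Phi\subset\E$ be its root system and $V=\E\otimes\mathbb R$. The isometries of the Picard lattice that fix $\delta$ form the group $W(E_8^{(1)})=\E\rtimes W(E_8)$. We write its elements as $\mathbf T_\lambda v$, where $\mathbf T_\lambda(x)=x-(\lambda,x)\delta$ on $\delta^\perp$, and call $v$ the \emph{linear part}. For a subsystem $T\subset\Phi$ we denote by $Q(T)$, $P(T)$ and $W(T)$ its root lattice, weight lattice and Weyl group, and by $T^\perp$ the set of roots orthogonal to it.

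If the anti-canonical divisor is reducible, the classes of its components form a simple system $\surf$ of the affine root system $R+\Z\delta$, for an irreducible subsystem $R\subset\Phi$. Otherwise we put $\surf=R=\emptyset$. The generic symmetry group $\widehat W$ is the stabilizer of $\surf$ in $W(E_8^{(1)})$. Let $\E_R$ be the orthogonal complement of $R$ in $\E$. By a \emph{symmetry root} we mean a vector of norm $2$ in $\E_R\oplus\Z\delta$.

The period map is a homomorphism $\chi:\E_R\oplus\Z\delta\to\mathbb G$. Here $\mathbb G$ is $\mathbb C$, $\mathbb C^*$ or an elliptic curve, for the additive, multiplicative and elliptic types respectively, and we write it additively. We fix $\chi(\delta)=\eta$ and assume throughout that $\eta$ has infinite order. Then $\mathcal A\cong\Hom(\E_R,\mathbb G)$, and $\widehat W$ acts by $g\chi=\chi\circ g^{-1}$. The nodal classes of a surface form a simple system for the symmetry roots with zero period. Its Cremona isometries are the elements of $\widehat W$ that permute these classes.

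We also need the group $\mathbb H=\mathbb G/\Z\eta$. Its torsion subgroup is $(\mathbb Q/\Z)^r$, with $r=1,2,3$ in the three cases.

\subsection{Parabolic Subsystems of $E_8$}\label{sub:parabolic}

The pointwise stabilizer in $W(E_8)$ of a subspace of $V$ is generated by the reflections in the roots orthogonal to that subspace. Such a set of roots $T$ is called a \emph{parabolic subsystem}, and $Q(T)$ is then primitive in $\E$ \cite{Bou}. Let $L\subset V$ be the orthogonal complement of $T$, and put $\ell=\dim L$ and $M=\E\cap L$. Since $\E$ is unimodular, the orthogonal projections give
\begin{equation}\label{eq:glue}
\E/Q(T)\cong M^*,\qquad M^*/M\cong P(T)/Q(T).
\end{equation}
The stabilizer of $T$ in $W(E_8)$ is $W(T)\rtimes N_T$, where $N_T$ is the stabilizer of a simple system of $T$ \cite{How}. By the description of pointwise stabilizers, $N_T$ acts faithfully on $L$, and the kernel of its action on the Dynkin diagram of $T$ is $W(T^\perp)$.

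There are $40$ conjugacy classes of proper parabolic subsystems, each determined by its type. We sort them into three lists according to $T^\perp$, which can be read off from \cite{How} or \cite{OS}.
\begin{itemize}
\item[(I)] $T^\perp$ has rank $\ell$. Then either $\{T,T^\perp\}$ is one of
\[
\{\emptyset,E_8\},\ \{A_1,E_7\},\ \{2A_1,D_6\},\ \{3A_1,D_4+A_1\},\ \{A_2,E_6\},\ \{A_2+A_1,A_5\},\ \{A_3,D_5\},
\]
or $T\cong T^\perp$ is one of $4A_1$, $2A_2$, $A_3+A_1$, $A_4$, $D_4$.
\item[(II)] $T^\perp=(\ell-1)A_1$. These are $A_3+2A_1$ and $A_3+A_2$ for $\ell=3$; $A_3+A_2+A_1$, $A_4+A_2$, $A_5+A_1$, $A_6$ and $D_5+A_1$ for $\ell=2$; and the seven classes of rank $7$ other than $E_7$.
\item[(III)] The remaining eight classes:
\[
\begin{array}{c|cccccccc}
T&A_2+2A_1&A_4+A_1&2A_2+A_1&A_2+3A_1&A_4+2A_1&2A_2+2A_1&D_4+A_2&2A_3\\\hline
\ell&4&3&3&3&2&2&2&2\\
T^\perp&A_3&A_2&A_2&A_1&\emptyset&\emptyset&\emptyset&\emptyset
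\end{array}
\]
\end{itemize}

The following fact will be used twice.

\begin{lemma}\label{lem:3A2}
An element of $W(E_6)$ that preserves each component of a subsystem $3A_2$ lies in $W(3A_2)$.
\end{lemma}

\begin{proof}
It acts by a sign on each factor of $P(3A_2)/Q(3A_2)=(\Z/3)^3$. It preserves the diagonal subgroup $Q(E_6)/Q(3A_2)$, so the signs agree. Hence it lies in $\pm W(3A_2)$, and $-1\notin W(E_6)$.
\end{proof}

\subsection{The Parabolic Type and the Blocks of an Equation}

Consider a constrained equation, and let $u$ be the linear part of $w$. Put
\[
L=\{x\in V\mid ux=x,\ x\perp R,\ x\perp\nod\},\qquad T=\Phi\cap L^\perp,\qquad U=\E_R\cap L^\perp .
\]
We call $T$ the \emph{parabolic type} of the equation.

\begin{lemma}\label{lem:B}
The subsystem $T$ spans $L^\perp$, we have $u\in W(T)$ and $L\neq0$, and
\[
\cB=\{\chi\in\mathcal A\mid\chi|_U=\chi_0\}
\]
for some $\chi_0\in\Hom(U,\mathbb G)$.
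\end{lemma}

\begin{proof}
Since $u$ fixes $L$ pointwise, $u\in W(T)$. Thus the span of $T$ contains $(u-1)V$, as well as $R$ and the image of $\nod$ in $V$. These together span $L^\perp$. Some power of $w$ is a translation $\mathbf T_\lambda\ne1$ that fixes each element of $\surf\cup\nod$, and then $\lambda\in L$.

The lattice generated by $\delta$, $\nod$ and $(w-1)\E_R$ has finite index in $U\oplus\Z\delta$. By (i), the restriction of $\chi\in\cB$ to this lattice does not depend on $\chi$. So $\chi|_U$ takes finitely many values, and by irreducibility only one, say $\chi_0$. The whole fibre $\{\chi\mid\chi|_U=\chi_0\}$ is irreducible because $U$ is primitive, and it is $w$-stable because $w$ permutes such fibres. On it the periods of $\nod$ vanish and $w$ is a translation. By maximality it equals $\cB$.
\end{proof}

Let $T_i$ be the irreducible components of $T$. Put $R_i=R\cap T_i$ and $U_i=U\cap Q(T_i)$, so that $U=\bigoplus U_i$. Let $\bc:U\to\mathbb H$ be the reduction of $\chi_0$, and let $\bc_i$ be its restriction to $U_i$.

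\begin{definition}
The triples $(T_i,R_i,\bc_i)$ are the \emph{blocks} of the equation. An isomorphism of blocks is an isomorphism of the root systems $T_i$ that respects the other two entries. A block is \emph{rigid} if it has an automorphism in $W(T_i)$ that fixes no non-zero vector of $U_i$.
\end{definition}

Extend $\chi_0$ by $\chi_0(\delta)=\eta$. Let $\widetilde G$ consist of the elements of $W(E_8^{(1)})$ whose linear part preserves $R$ and $T$, and which preserve $\chi_0$. The lattice $U\oplus\Z\delta$ consists of exactly those classes whose period is constant on $\cB$. Hence $G$ is the stabilizer of $\surf$ and $\nod$ in $\widetilde G$. The reflections in $\surf\cup\nod$ generate a normal subgroup $W_0$ of $\widetilde G$, which permutes the possible choices of these two simple systems simply transitively. Therefore
\begin{equation}\label{eq:Gtilde}
\widetilde G=W_0\rtimes G .
\end{equation}

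The map $\E\to\Hom(U,\Z)$ is onto, and this has two consequences. First, the linear parts of $\widetilde G$ are exactly the elements of $W(E_8)$ that preserve $T$, $R$ and $\bc$. Second, by changing the splitting of $\delta^\perp$ we can make $\chi_0$ any prescribed lift of $\bc$.

\begin{lemma}\label{lem:rigid}
The blocks of an equation are rigid. Conversely, every proper parabolic subsystem $T\supset R$, together with any $\chi_0$ whose blocks are rigid, comes from an equation.
\end{lemma}

\begin{proof}
We use a twisted Coxeter element, as in \cite{Spr}. Identify $\nod$ with its image in $V$, which is linearly independent. Choose representatives $\beta_1,\dots,\beta_k$ of its $u$-orbits, and let $s$ be the product of their reflections. Then $su\in W(T)$ preserves all the blocks.

Suppose that $sux=x$ with $x\in U$. Then $ux-x=s^{-1}x-x=\sum m_j\beta_j$. In the span of $\nod$ there is a $u$-invariant vector that pairs to $1$ with the $j$-th orbit and to $0$ with the others. Pairing with it gives $m_j=0$. Thus $ux=x=sx$. So $x$ is orthogonal to all $\beta_j$, and hence to $\nod$. This gives $x\in L\cap U=0$.

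Conversely, choose $\nod$ as in (ii). Let $u'\in W(T)$ be the product of the automorphisms given by rigidity. It is the linear part of an element of $\widetilde G$. By \eqref{eq:Gtilde} we can multiply this element on the left by an element of $W_0$ to obtain $w\in G$. After multiplying by some $\mathbf T_\lambda$ with $\lambda\in M$, we may assume that $w$ has infinite order. A vector orthogonal to $R$ and $\nod$ is fixed by the linear part of $w$ exactly when it is fixed by $u'$, that is, when it is orthogonal to $T$. The proof of Lemma~\ref{lem:B} now shows that the fibre over $\chi_0$ satisfies (i).
\end{proof}

\section{The $q$-$\Pain{IV}$ Equation}\label{sec:qP4}

\subsection{The Surface Family for the $q$-$\Pain{IV}$ Dynamics}

Regard \eqref{eq:qP4} as a mapping $\varphi:(x,y)=(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$ of $\mathbb P^1\times\mathbb P^1$, where $p$ is not a root of unity. It is regularized by blowing up the points
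\begin{gather*}
q_1(-a,-a^{-1}),\qquad q_2(-a^{-1},-a),\qquad q_7(-t_{n-1},\infty),\qquad q_8(\infty,-t_n),\\
q_3(0,\infty)\leftarrow q_4(xy=1-ct_{n-1}),\qquad q_5(\infty,0)\leftarrow q_6(xy=1-ct_n).
\end{gather*}
Let $\cH_1$, $\cH_2$ be the classes of the lines $x=\mathrm{const}$, $y=\mathrm{const}$, and let $\cE_j$ be the exceptional classes. The polar divisor of $dx\wedge dy/(xy-1)$ is a pentagon, with components
\[
\cH_1+\cH_2-\cE_1-\cE_2-\cE_3-\cE_5,\quad \cE_3-\cE_4,\quad \cH_2-\cE_3-\cE_7,\quad \cH_1-\cE_5-\cE_8,\quad \cE_5-\cE_6 .
\]
Thus $R=A_4$. A simple system of symmetry roots is
\begin{gather*}
\alpha_0=\cE_1-\cE_2,\qquad \alpha_1=\cH_1-\cE_1-\cE_7,\qquad \alpha_2=\cH_2-\cE_5-\cE_6,\\
\alpha_3=\cH_1-\cE_3-\cE_4,\qquad \alpha_4=\cH_2-\cE_1-\cE_8 .
\end{gather*}
On the five components take the coordinates $y$, $1-xy$, $x$, $1/y$ and $1/(1-xy)$, which are compatibly oriented. The period of $\alpha_j$ is the product of the coordinates of the points where a divisor in this class meets the pentagon, taken with multiplicities. In multiplicative notation this gives
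\[
(a_0,\dots,a_4)=\Big(a^{-2},\ \frac{a}{t_{n-1}},\ ct_n,\ \frac1{ct_{n-1}},\ at_n\Big),\qquad \eta=p^2 .
\]
So the parameters of the equation sweep out $\cB=\{a_2a_3=p\}$.

\subsection{Dynamics on the Picard Lattice}

Following the exceptional curves under $\varphi$, we find
\begin{gather*}
\cH_1\mapsto3\cH_1+\cH_2-\cE_1-\cE_2-\cE_3-\cE_4-\cE_5-\cE_7,\qquad \cH_2\mapsto\cH_1,\\
(\cE_1,\dots,\cE_8)\mapsto(\cH_1-\cE_2,\ \cH_1-\cE_1,\ \cH_1-\cE_5,\ \cE_8,\ \cH_1-\cE_4,\ \cH_1-\cE_3,\ \cE_6,\ \cH_1-\cE_7).
\end{gather*}
With $\theta=\alpha_2+\alpha_3$, the action on the symmetry roots is
\[
\varphi_*(\alpha_0,\dots,\alpha_4)=(\alpha_0,\ \alpha_1+\theta,\ \alpha_2-\theta,\ \alpha_3-\theta+\delta,\ \alpha_4+\theta-\delta).
\]
Modulo $\delta$ this is the reflection in $\theta$, and its square is the translation by $(0,1,-1,1,-1)\delta$. Hence $(\varphi_*,\emptyset,\cB)$ satisfies Definition~\ref{def:eq}.

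The lattice spanned by $R$ and $\theta$ has the square-free determinant $10$, so it is primitive. The parabolic type is therefore $T=A_4+A_1$. The first block has $R_i=T_i$. In the second block $R_i=\emptyset$, and the period of the root $\theta$ is a square root of $\eta$.

\section{The Symmetry Group of a Constrained Family}\label{sec:main}

\subsection{Automorphisms of Blocks}

Let $\Out_i$ be the image of the automorphism group of the $i$-th block in $\Aut(T_i)/W(T_i)$. It is the whole group if $R_i=T_i$, and it is trivial if $T_i=E_7$. We use the usual coordinates $e_j$ for the root systems $A_{n-1}$ and $D_n$.

\begin{lemma}\label{lem:blocks}
Let $(T_i,R_i,\bc_i)$ be a rigid block with $R_i\ne T_i$.
\begin{itemize}
\item[(a)] If $T_i=A_{n-1}$, then $R_i=\emptyset$ and $\Out_i$ is the whole group. The block is determined up to isomorphism by $C_i=\bc_i(U_i)$, which can be any cyclic subgroup of $\mathbb H$ of order dividing $n$.
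\item[(b)] If $T_i=D_n$ with $n\ge5$, then $\Out_i\ne1$ if and only if $R_i$ is a coordinate subsystem $D_k$ with $k\ge3$, or $\bc_i(2e_j)=0$ for some $e_j\perp R_i$. This always holds when $n$ is odd.
\item[(c)] Let $T_i=D_4$. If $R_i=A_3$, then $\Out_i$ has order $2$. Otherwise $R_i$ lies in a subsystem $A_2$. Let $f_1,f_2,f_3\in Q(D_4)$ be vectors of norm $4$ and sum zero that are orthogonal to this $A_2$. Then $\Out_i$ is the stabilizer in $S_3$ of $(\bc_i(f_1),\bc_i(f_2),\bc_i(f_3))$.
\item[(d)] If $T_i=E_6$, then $\Out_i=1$ if and only if $R_i=\emptyset$ and $\bc_i(U_i)\cong(\Z/3)^3$.
\end{itemize}
In cases (a)--(c) there is a lift $U_i\to\mathbb G$ of $\bc_i$ such that every element of $\Out_i$ is represented by an automorphism of the block that preserves this lift.
\end{lemma}

We call a block with $\Out_i=1$ \emph{asymmetric} if it has type $D_4$, and \emph{chiral} if it has type $E_6$.

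\begin{proof}
We drop the index $i$, write $Q=Q(T)$ and $P=P(T)$, and let $u$ be an automorphism given by rigidity.

(a) If $R=A_{k-1}$ with $2\le k<n$, then $u\in S_k\times S_{n-k}$ fixes a non-zero vector orthogonal to $R$. So $R=\emptyset$, and $u$ is an $n$-cycle. Write $\bc(e_a-e_b)=y_a-y_b$. Invariance under $u$ says that $y_{u(a)}-y_a$ is a constant $c$. Equivalently, the $y_a$ run through a coset of the cyclic group $C=\langle c\rangle$, each value being taken $m=n/|C|$ times. Let $\tilde c\in\mathbb G$ lift any generator of $C$. After renumbering the $y_a$, we can lift $\bc$ by
\begin{equation}\label{eq:normal}
\chi(e_j-e_{j+1})=\tilde c\ \text{ if } m\mid j,\qquad \chi(e_j-e_{j+1})=0\ \text{ otherwise}.
\end{equation}
This lift is invariant under the flip of the Dynkin diagram.

(b) If $R=D_k$, changing the sign of one of its coordinates is an outer automorphism that fixes $U$ pointwise. If $e_j\perp R$ and $\bc(2e_j)=0$, choose a lift that vanishes on the primitive vector $2e_j$. Changing the sign of $e_j$ preserves this lift.

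For the converse, and for later use, let $n\ge4$ and $R=\{e_a-e_b\mid a\ne b,\ a,b\le k\}$, where $k=0$ or $k\ge2$. Put $f=e_1+\dots+e_k$. Rigidity means that $uf=-f$ and that all cycles of the signed permutation $u$ on $e_{k+1},\dots,e_n$ are negative. Since $u\in W(D_n)$,
\begin{equation}\label{eq:parity}
k+(\text{the number of these cycles})\ \text{is even}.
\end{equation}
If $k=n$, then $n$ is even, and every signed permutation that preserves $R$ lies in $W(D_n)$.

Let $k<n$. The lattice $U$ has index $2$ in $U'=\Z f+\sum_{j>k}\Z e_j$. The homomorphism $x\mapsto\bc(x-ux)$ on $U'$ vanishes on $U$, so it has a constant value $c$ on $U'\setminus U$, and $2c=0$. Hence $\bc(2f)=kc$. Summing along a cycle of length $m$ through $e_j$ gives $\bc(2e_j)=mc$.

Suppose that no $\bc(2e_j)$ with $j>k$ vanishes. Then $c\ne0$ and all the cycles have odd length, so $n$ is even by \eqref{eq:parity}. The vector $z=e_1+\dots+e_n$ then lies in $U$. A signed permutation $v$ that preserves $R$ and has $s$ sign changes satisfies $\bc(z-vz)=sc$. It can therefore preserve $\bc$ only if $s$ is even.

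(c) If $R=A_3$, we may assume by triality that $R=D_3$. Every automorphism of the block preserves $\pm2e_4$, and changing the sign of $e_1$ is an outer automorphism that fixes $U$ pointwise.

Otherwise $k\in\{0,2,3\}$ in the notation above. By \eqref{eq:parity} the negative cycles have lengths $(1,1,1,1)$, $(2,2)$ or $(3,1)$ for $k=0$, lengths $(1,1)$ for $k=2$, and length $1$ for $k=3$. In each case a power of $u$ is $-1$ on $U$, so $2\bc=0$.

The group $\Aut(D_4)/W(D_4)=S_3$ permutes the classes of the $f_j$ in $2P/2Q$, and $U\cap2Q=2U$. Thus $\Out$ stabilizes the triple of values $\bc(f_j)$. These values have sum zero, so two of them agree exactly when the third vanishes. Each $f_j$ is primitive, and so is the lattice they span. Hence some lift vanishes on all those $f_j$ for which $\bc(f_j)=0$. The reflection in such an $f_j$ preserves $R$ and the lift, and exchanges the other two classes. These transpositions generate the stabilizer of the triple.

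(d) Since $\Aut(E_6)=W(E_6)\times\{\pm1\}$, we have $\Out\ne1$ exactly when some $v\in W(E_6)$ satisfies
\begin{equation}\label{eq:invert}
vR=R,\qquad\bc\circ v=-\bc .
\end{equation}
If $u=-1$ on $U$, we can take $v=1$. We first treat $R\neq\emptyset$.
\begin{itemize}
\item If $R=A_5$ or $D_5$, then $U$ has rank $1$. If $R=A_4$, then $U$ has rank $2$ and contains a unique pair of roots. In these cases $u=-1$ on $U$.
\item If $R=A_3$, then $R$ and the roots orthogonal to it span the same space as a subsystem $D_5$. So $u$ preserves the line of a minuscule weight. That weight is not conjugate to its negative, so $u$ fixes it. This contradicts rigidity.
\item If $R=A_1$, then $U=Q(A_5)$ and $u$ acts on it through $W(A_5)$. Part (a) gives $v\in W(A_5)$.
\item If $R=A_2$, then $U=Q(2A_2)$. If $u$ exchanges the two components, then $u^2$ still fixes no non-zero vector of $U$, since a fixed vector $x$ in one component would give the $u$-fixed vector $x+ux$. So we may assume that $u$ preserves both. Lemma~\ref{lem:3A2} and part (a) then give $v\in W(2A_2)$.
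\item If $R=D_4$, no root is orthogonal to $R$, so the stabilizer of $R$ acts on $U$ through $\Aut(D_4)/W(D_4)=S_3$. Either $u=-1$ on $U$, or $u$ has order $3$ there. In the second case $U/(1-u)U$ has order $3$, and norms in $(1-u)U$ are divisible by $3$. Choose $D_5\supset R$. The vector $2e_5$ then generates the quotient, and the change of the signs of $e_4$ and $e_5$ satisfies \eqref{eq:invert}.
\end{itemize}

Now let $R=\emptyset$. Then $\bc$ factors through $Y=Q/(1-u)Q$. By \cite{Car}, the class of $u$ is $E_6$, $E_6(a_1)$, $E_6(a_2)$, $A_5+A_1$ or $3A_2$, and $|Y|=\det(1-u)$ equals $3$, $3$, $3$, $12$ or $27$ respectively. The map $1-u$ embeds $P/Q$ in $Y$ as a subgroup $Z$ of order $3$.

If $|Y|=3$, then $Y=Z$. Choose $v\in W(E_6)$ with $vuv^{-1}=u^{-1}$, which is possible in any Weyl group \cite{Car}. For $\lambda\in P$ we have $v(1-u)\lambda=(1-u^{-1})v\lambda\equiv-(1-u)\lambda$ in $Y$, so \eqref{eq:invert} holds.

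If $u$ is the standard Coxeter element of $A_5+A_1$, the five simple roots of $A_5$ have the same class in $Y$. This class, the root $\beta$ of $A_1$ and the vector $\omega_3+\beta/2$ generate $Y$, where $\omega_3$ is the middle fundamental weight of $A_5$. The longest element of $W(A_5+A_1)$ normalizes $\langle u\rangle$ and negates all three generators.

Finally let $u=u_1u_2u_3$ be a Coxeter element of $3A_2$. Then $1+u+u^2=0$ and $Y\cong\mathbb F_3^3$. Choose a root $\rho=\omega^1+\omega^2+\omega^3$ outside $3A_2$, where $\omega^j$ is a minuscule weight of the $j$-th component. Let $c_j\in Y$ be the class of $(1-u)\omega^j$. The image of $Q(3A_2)$ in $Y$ is a plane $\Pi$ with basis $c_1,c_2$. It contains $Z=\langle c_1-c_2\rangle$ but not $\rho$. The element $u_j$ fixes $\Pi$ pointwise and sends $\rho$ to $\rho-c_j$. Let $v_0$ be the product, over $j$, of the reflections of the $j$-th component that fix $\omega^j$. It fixes $\rho$ and is $-1$ on $\Pi$.

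Suppose that $\bc$ kills some non-zero $\kappa\in Y$. If $\kappa\notin\Pi$, a suitable $v=u_1^au_2^bv_0$ fixes $\kappa$ and is $-1$ on $\Pi$, so it satisfies \eqref{eq:invert}. The roots $\rho$ and $u\rho$ lie in a second subsystem $3A_2$, of which $u=u_1'u_2'u_3'$ is again a Coxeter element. Its plane $\Pi'$ contains $\rho$, so $\Pi\cap\Pi'=Z$, and the same argument applies if $\kappa\notin\Pi'$. If $\kappa\in Z$, note that $u_1$ and $u_1'$ act on $Y/Z$ as transvections with different axes. They generate $SL_2(\mathbb F_3)$, which contains $-1$.

It remains to consider $\bc$ injective on $Y$. This is the only case in which $\bc(U)\cong(\Z/3)^3$. Let $h\in\Aut(E_6)$ preserve $\bc$, so that $(h^{\pm1}-1)Q\subset(1-u)Q$. All scalar products in $(1-u)Q$ are divisible by $3$, because $(1-u^{-1})(1-u)=3$. Thus
\[
((h-1)^2x,y)=((h-1)x,(h^{-1}-1)y)\in3\Z\qquad\text{for all }x,y\in Q.
\]
It follows that $(h-1)^2Q\subset3P$, and hence $(h^3-1)Q\subset3P$. A difference of two roots has norm at most $8$, whereas non-zero vectors of $3P$ have norm at least $12$. So $h^3=1$, and $h$ lies in the index two subgroup $W(E_6)$.
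\end{proof}

\subsection{The Structure of the Symmetry Group}

We describe $G$ by two kinds of finite groups. A parabolic subsystem of $E_8$ has at most one component of type $D$ or $E$. Let $K\subset N_T$ consist of the elements that send every block of type $A$ to an isomorphic block, and act on the block of type $D$ or $E$, if there is one, through its group $\Out_i$. Lemma~\ref{lem:blocks} makes both conditions explicit. We regard $K$ as a group of isometries of $L$.

The group $P(T_i)\rtimes W(T_i)$ acts on $Q(T_i)\oplus\Z\delta$. Let $\Gamma_i$ be the subgroup that preserves the parts of $\surf$ and $\nod$ in this lattice, and preserves $\chi_0$ on $U_i\oplus\Z\delta$. The vector of a translation in $\Gamma_i$ is orthogonal to both $R_i$ and $U_i$, so $\Gamma_i$ is finite. Taking translation parts gives a homomorphism $\partial_i:\Gamma_i\to P(T_i)/Q(T_i)$.

\begin{theorem}\label{th:structure}
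Let $G$ be the symmetry group of a constrained discrete Painlev\'e equation, and let $\Gt$ be the subgroup of elements that act on $\cB$ by translations.
\begin{itemize}
\item[(a)] We have $w\in\Gt$ and $G/\Gt\cong K$. Under the identification \eqref{eq:glue},
\[
\Gt\cong\Big\{(\mu,(\gamma_i))\in M^*\times\prod_i\Gamma_i\ \Big|\ \mu+M=(\partial_i\gamma_i)\Big\}.
\]
\item[(b)] The largest finite normal subgroup of $G$ is $F\cong\prod_i\ker\partial_i$, and
\[
G/F\cong\Lambda\rtimes K,\qquad\text{where}\quad M\subset\Lambda\subset M^*,\quad\Lambda/M=\prod_i\operatorname{im}\partial_i .
\]
\item[(c)] If every block has type $A$ or satisfies $R_i=T_i$, then $\Gt$ is abelian and $G\cong\Gt\rtimes K$. For $R_i=T_i$ the map $\partial_i$ is bijective. For $T_i=A_{n-1}$ and $R_i=\emptyset$ we have $\Gamma_i\cong C_i$, and $\partial_i(c)\in\Z/n$ is given by $n\tilde c=\partial_i(c)\eta$, where $\tilde c\in\mathbb G$ lifts $c$.
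\item[(d)] The group $K$ contains $W(T^\perp)$. It contains $-1$ if and only if no block is chiral.
\end{itemize}
\end{theorem}

Before the proof, we apply the theorem to the examples. For d-$\Pain{II}$ we have $R=D_5$ and $\E_R=Q(A_3)$. The constraint of \cite{DSSW} says that one root, say $e_1-e_2$, has period $\eta/2$. So $T=D_5+A_1$, and $M$ has the orthogonal basis
\[
\beta=e_3-e_4,\qquad\gamma=e_1+e_2-e_3-e_4,
\]
with norms $2$ and $4$. Both maps $\partial_i$ are bijective, and (d) gives $K=\{\pm1\}^2$. Hence
\[
G\cong M^*\rtimes K=\big(\tfrac12\Z\beta\rtimes\{\pm1\}\big)\times\big(\tfrac14\Z\gamma\rtimes\{\pm1\}\big),
\]
which is the main theorem of \cite{DSSW}, including the two root lengths. If the same root is nodal instead, then $C_i=0$ and $\Lambda$ is spanned by $\beta/2\pm\gamma/4$. This is the group found in \cite{DFS}.

For the $q$-$\Pain{IV}$ equation both maps $\partial_i$ are again bijective. The diagram $A_4+A_1$ has only two automorphisms and $T^\perp=A_2$, so $G\cong\Z^3\rtimes(S_3\times\{\pm1\})$.

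\begin{proof}[Proof of Theorem~\ref{th:structure}]
(a) An element of $G$ is a translation of $\cB$ exactly when its linear part acts trivially on $\E_R/U$, or equivalently on $L$. So $\Gt=G\cap(\E\rtimes W(T))$, and this contains $w$.

Send $\mathbf T_\lambda v\in\E\rtimes W(T)$ to the pair formed by the projection of $\lambda$ to $L$ and the restriction of $\mathbf T_\lambda v$ to $Q(T)\oplus\Z\delta$. By \eqref{eq:glue}, this identifies $\E\rtimes W(T)$ with the fibre product of $M^*$ and $\prod_i(P(T_i)\rtimes W(T_i))$ over $P(T)/Q(T)$. The element lies in $G$ exactly when its second entry lies in $\prod\Gamma_i$. This proves the formula for $\Gt$.

The linear parts of $W_0$ lie in $W(T)$. So $G/\Gt$ is the image in $N_T$ of the linear parts of $\widetilde G$, that is, of the elements that preserve $T$, $R$ and $\bc$. By Lemma~\ref{lem:blocks}(a), any isomorphism between the root systems of two isomorphic blocks of type $A$ becomes an isomorphism of blocks after composition with a Weyl group element. Hence the image is $K$.

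(d) The group $W(T^\perp)$ fixes $T$ pointwise, so it lies in $K$. The element of $N_T$ that acts as $-1$ on $L$ is $-w_T$, where $w_T$ is the longest element of $W(T)$. It preserves each component, and acts non-trivially on a diagram only for the types $A_n$ with $n\ge2$, $D_n$ with $n$ odd, and $E_6$. Now apply Lemma~\ref{lem:blocks}.

(b) Let $\mathbf T_\lambda v\in\widetilde G$ act on $L$ by $x\mapsto vx+\mu$, where $\mu$ is the projection of $\lambda$. Since $W_0$ acts trivially, $G$ and $\widetilde G$ have the same image $\bar G$. By (a), the kernel of $G\to\bar G$ is $F$, the translations in $\bar G$ form the lattice $\Lambda$, and the linear parts form $K$. A crystallographic group has no non-trivial finite normal subgroup, so $F$ is the largest one in $G$. It remains to find a point of $L$ whose stabilizer in $\bar G$ maps onto $K$.

Suppose first that no block has type $E_6$. Choose the splitting of $\delta^\perp$ so that $\chi_0$ restricts to the lifts of Lemma~\ref{lem:blocks}, with the same $\tilde c$ in \eqref{eq:normal} for isomorphic blocks. Then every element of $K$ can be corrected by $W(T)$, one block at a time, to an element of $W(E_8)$ that preserves $R$ and $\chi_0$. This element lies in $\widetilde G$ and fixes the origin of $L$.

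Otherwise $T=E_6+A_1$ or $T=E_6$. In the first case $L$ is a line, and any isometry with linear part $-1$ has a fixed point. In the second case $M=Q(A_2)$, the group $\bar G$ contains $M\rtimes W(A_2)$, and $K\subset W(A_2)\times\{\pm1\}$. Each point of $M^*$ is fixed by a copy of $W(A_2)$. If $\bar G$ contains $x\mapsto-x+\mu$, then $\mu\in M^*$ and $3\mu\in M$. So $\bar G$ also contains $x\mapsto-x+4\mu$, which fixes the point $2\mu\in M^*$.

(c) Use the splitting and the simple system of \eqref{eq:normal}. After conjugating $G$ by $W_0$, we may assume that $\surf$ is the standard affine extension of the simple system of $R$. We may also assume that $\nod$ consists of the simple roots on which \eqref{eq:normal} vanishes. Then $K\subset G$, which gives the splitting.

If $R_i=T_i$, then $\Gamma_i$ is the stabilizer of an alcove, so $\partial_i$ is bijective. For $T_i=A_{n-1}$ and $R_i=\emptyset$, write $\chi_0(e_a-e_b)=y_a-y_b$, and represent weights by vectors $\lambda\in\Z^n$. An element $\mathbf T_\lambda v$ preserves $\chi_0$ exactly when
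\[
y_{v^{-1}(a)}+\lambda_a\eta=y_a+\tilde c\qquad\text{for all }a,
\]
for some $\tilde c\in\mathbb G$. The class of $\tilde c$ in $\mathbb H$ ranges over $C_i$. It vanishes exactly on the Weyl group of the nodal roots, to which $\Gamma_i$ is a complement. So $\Gamma_i\cong C_i$. Summing over $a$ gives $n\tilde c=(\sum\lambda_a)\eta$, as claimed.
\end{proof}

\begin{remark}
The lattices $M^*$ are Mordell--Weil lattices of rational elliptic surfaces, and their Gram matrices are tabulated in \cite{OS}. A link between singular fibres and symmetry groups is already visible in the examples of \cite{CDT}. For $q$-Painlev\'e equations, the finite stabilizers of special root variables were studied in \cite{BS} in connection with folding transformations. The chiral block was suggested by the rank zero commuting triples in the compact group $E_6$, whose Chern--Simons invariants are $\pm1/3$ \cite{BFM}.
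\end{remark}

\subsection{The Eight Exceptions}

We allow affine Weyl groups to be reducible and non-simply laced. An \emph{extended affine Weyl group} is the semi-direct product of such a group with any group of automorphisms of its Coxeter diagram. This includes the extended and the fully extended groups of \cite{DSSW}.

\begin{theorem}\label{th:eight}
The group $G/F$ is an extended affine Weyl group if and only if the equation does not belong to one of the following eight cases.
\[
\begin{array}{c|l|c|l|l}
&\text{parabolic type }T&\dim\cB&\text{condition on the blocks}&K\\\hline
1&A_4+A_1&3&\text{none}&S_3\times\{\pm1\}\\
2&A_2+2A_1&4&\text{no two are isomorphic}&S_4\times\{\pm1\}\\
3&2A_2+A_1&3&\text{no two are isomorphic}&S_3\times\{\pm1\}\\
4&A_2+3A_1&3&\text{no two are isomorphic}&S_2\times\{\pm1\}\\
5&A_4+2A_1&2&\text{no two are isomorphic}&\{\pm1\}\\
6&2A_2+2A_1&2&\text{no two are isomorphic}&\{\pm1\}\\
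7&D_4+A_2&2&\text{the $D_4$ block is asymmetric}&\{\pm1\}\\
8&E_6+A_1&1&\text{the $E_6$ block is chiral}&\{1\}
\end{array}
\]
All eight cases occur. In each of them no subgroup of finite index in $G$, or in $G/F$, is isomorphic to an affine Weyl group.
\end{theorem}

\begin{proof}
\emph{Reduction to $K$.} Call the $(-1)$-eigenline of a reflection its axis. Suppose that the axes of the reflections in $K$ span $L$. Let $W'$ be the normal subgroup generated by all reflections in $\bar G=\Lambda\rtimes K$. It contains the translations $(1-s)\Lambda$ for every reflection $s\in K$, so it is cocompact. Hence it is an affine Weyl group \cite[Ch.~V--VI]{Bou}. It acts simply transitively on its alcoves, so $\bar G=W'\rtimes\Sigma$, where $\Sigma$ is the stabilizer of an alcove. The group $\Sigma$ acts faithfully on the walls of this alcove, so $\bar G$ is an extended affine Weyl group.

Conversely, let $W'$ be an affine Weyl group of finite index in $G$ or in $\bar G$. It has no non-trivial finite normal subgroup, so in both cases it embeds in $\bar G$ with finite index. By Bieberbach's theorem its action on $L$ is affinely equivalent to the standard one. Thus $K$ contains reflections whose axes span $L$. It therefore suffices to show that the axes fail to span $L$ in precisely the listed cases.

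\emph{Lists (I) and (II).} We use the lists of Section~\ref{sub:parabolic}, Theorem~\ref{th:structure}(d), and one observation:
\begin{quote}
$(*)$ If $K$ contains $-1$ and $\ell-1$ reflections with mutually orthogonal axes, then the axes of its reflections span $L$.
\end{quote}
Indeed, minus the product of these reflections is the reflection in the remaining direction. In list (I) the roots of $T^\perp$ already span $L$. In list (II) we can apply $(*)$ unless a block is chiral. Then $T=E_6+A_1$ and $K=\{1\}$, which is case 8.

\emph{List (III): construction of reflections.} Suppose that $T$ is obtained from a parabolic subsystem $T'$ by deleting a node that is fixed by $-w_{T'}$. Then the longest element $w_{T'}$ preserves $T$. It acts on $L$ as a reflection, with axis in the span of $T'$. We use the following inclusions.
\[
\begin{array}{l|l|l}
T&T'&\text{action of $w_{T'}$ on the components of $T$}\\\hline
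2A_3&D_7&\text{preserves both}\\
A_2+2A_1&D_5&\text{exchanges the two }A_1\\
2A_2+A_1&E_6&\text{exchanges the two }A_2\\
A_2+3A_1&D_5+A_1&\text{exchanges two of the }A_1\\
A_4+2A_1&D_7&\text{exchanges the two }A_1\\
2A_2+2A_1&D_5+A_2&\text{exchanges the two }A_1\text{ only}\\
2A_2+2A_1&E_6+A_1&\text{exchanges the two }A_2\text{ only}\\
D_4+A_2&D_5+A_2&\text{induces a transposition in }\Aut(D_4)/W(D_4)
\end{array}
\]
For $A_2+3A_1$ any two components $A_1$ can be exchanged in this way. This is because all three lie in a subsystem $A_5$ of $A_2^\perp=E_6$, whose Weyl group permutes them arbitrarily. For $D_4+A_2$ every transposition is induced by a reflection of $L$. Indeed, the two subdiagrams $D_5$ of $A_2^\perp=E_6$ give two different transpositions, and conjugation gives the third.

So if $T$ is in list (III) and we are not in cases 1--7, one of these reflections lies in $K$. In every row $T'^\perp=T^\perp$, so its axis is orthogonal to $T^\perp$. For $A_2+2A_1$ and $2A_2+A_1$ this axis and $T^\perp$ span $L$. In the other rows $(*)$ applies.

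\emph{List (III): cases 1--7.} Here $K$ preserves each component of $T$, so $K/W(T^\perp)$ embeds in $\prod\Out_i$. In cases 1, 2, 4, 5 and 7 this product has order $2$, and $-1\in K$ represents its non-trivial element. Hence
\begin{equation}\label{eq:K}
K=W(T^\perp)\times\{\pm1\}.
\end{equation}

In cases 3 and 6, take $v\in K\subset N_T$. Multiplying by $-w_T$ if necessary, we may assume that $v$ fixes the first component $A_2$ pointwise. Then $v\in W(A_2^\perp)=W(E_6)$. The second component $A_2$ and its orthogonal complement in $E_6$ form a subsystem $3A_2$. A component $A_1$ of $T$ lies in one of the two new factors, so $v$ preserves all three factors. By Lemma~\ref{lem:3A2}, $v$ acts trivially on the diagram of the second $A_2$ as well. Thus \eqref{eq:K} holds again.

An element $-v$ with $v\in W(T^\perp)$ is a reflection only if $v$ has the eigenvalue $-1$ with multiplicity $\ell-1$. This is impossible for $(\ell,T^\perp)=(4,A_3)$, $(3,A_2)$, $(3,A_1)$ and $(2,\emptyset)$. So all axes lie in the span of $T^\perp$, which is a proper subspace of $L$.

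\emph{Existence.} Take the elliptic type, so that $R=\emptyset$ and $\mathbb H$ has torsion $(\mathbb Q/\Z)^3$. There are enough cyclic subgroups of $\mathbb H$ for cases 1--6. For case 7, choose $\bc$ on $Q(D_4)$ with $2\bc=0$ and with $\bc(f_1)$, $\bc(f_2)$ distinct and non-zero. This block is rigid, since it admits $-1$. For case 8, embed $Q(E_6)/(1-u)Q(E_6)$ in $\mathbb H$, where $u$ has class $3A_2$. Lemma~\ref{lem:rigid} then provides the equations.
\end{proof}

\begin{corollary}
Exceptions occur exactly on the surface types
\[
A_0^{(1)},\quad A_0^{(1)*},\quad A_0^{(1)**},\quad A_1^{(1)},\quad A_1^{(1)*},\quad A_2^{(1)},\quad A_2^{(1)*},\quad A_4^{(1)}.
\]
In particular, $G/F$ is an extended affine Weyl group for every constrained equation on a surface of type $D_n^{(1)}$ or $E_n^{(1)}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:blocks}, in the eight cases $R$ is empty, or is a component of $T$ of type $A$, or is a subsystem $A_1$ or $A_2$ of $D_4$. So $R$ is one of $\emptyset$, $A_1$, $A_2$, $A_4$. Conversely, Lemma~\ref{lem:rigid} realizes case 1 for $R=\emptyset$, $A_1$, $A_4$ and case 3 for $R=A_2$, whatever the group $\mathbb G$ is.
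\end{proof}

\section{Discussion}

The surface type, the nodal curves and the projective reduction each contribute to one parabolic subsystem of $E_8$, and the symmetry group can be read off from its blocks. The picture proposed in \cite{DSSW} is thereby confirmed, up to a finite normal subgroup, for all equations on the surfaces of the differential Painlev\'e equations. In general it needs the eight exceptions of Theorem~\ref{th:eight}. What holds without exception is that $G/F$ is a split crystallographic group with the dynamics among its translations.

The exceptions are of two kinds. In cases 1--7 there is a symmetry that reverses all translations, but there are too few reflections. The $q$-$\Pain{IV}$ equation shows that this happens for a familiar recurrence, with no nodal curves and with $F=1$. In case 8 we have $G/F\cong\Z$, so no symmetry reverses the direction of time. A chiral block needs three independent elements of order $3$ in $\mathbb H$, so this can happen only for elliptic equations.

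As in \cite{DSSW}, we have treated $G$ as a group of Cremona isometries and have imposed constraints only on the root variables. For blocks of type $D$ or $E$ with $R_i\neq T_i$, the finite groups $\Gamma_i$ are given as stabilizers, and we have not tabulated them. They affect $F$ and $\Lambda$, but neither $K$ nor the list of exceptions.

\end{document}
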